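\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\DK}{\mathbb D_K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\SK}{\cS_K(H_n)}
\newcommand{\Un}{\mathrm U(n)}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\begin{document}

\title[The Schwartz correspondence on the Heisenberg group]
{A short proof of the Schwartz correspondence for Gelfand pairs on the
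Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Astengo, Di Blasio and Ricci showed that, for every Gelfand pair
$(K\ltimes H_n,K)$ on the Heisenberg group, the Gelfand transform identifies
the $K$--invariant Schwartz functions with the restrictions of Schwartz
functions to a Euclidean embedding of the spectrum. We give a short proof of
this theorem. It treats connected and disconnected groups $K$ together, and it
needs neither the classification of multiplicity free actions nor the theorems
of Hulanicki, Mather and Whitney.
\end{abstract}

\maketitle

\section{Introduction}

The Fourier transform on $\R^n$ trades smoothness for decay, and for this
reason it preserves the Schwartz space. One expects a similar statement for
other commutative convolution algebras, in particular for those attached to
Gelfand pairs on nilpotent groups.

On the Heisenberg group $H_n$, the transforms of Schwartz functions were first
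characterized by means of derivatives in the continuous spectral parameter and
differences in the discrete ones. This was done by Geller \cite{G} for the
group Fourier transform and by Benson, Jenkins and Ratcliff \cite{BJR98} for
Gelfand pairs. Astengo, Di Blasio and Ricci replaced these conditions by a
single one, namely extendability to a Schwartz function on a Euclidean space
containing the spectrum. They treated radial and polyradial functions in
\cite{ADR1} and the general case in \cite{ADR2}. Their result is a starting
point of the inductive study of other nilpotent pairs by Fischer, Ricci and
Yakimova \cite{FRY}. The purpose of this article is to give a short proof of it.

Let $K$ be a compact group of automorphisms of $H_n$, and assume that
$(K\ltimes H_n,K)$ is a Gelfand pair, i.e., that the algebra $L^1_K(H_n)$ of
invariant integrable functions is commutative. Choose formally self-adjoint
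generators $V=(V_1,\dots,V_s)$ of the algebra $\DK$ of differential operators
which commute with left translations and with $K$. A bounded spherical function
$\phi$ is determined by its eigenvalues $\xi\in\R^s$ under the $V_j$, and these
points $\xi$ form a closed set $\Sigma^V_K$. The Gelfand transform of
$f\in L^1_K(H_n)$ is the function on $\Sigma_K^V$ given by
$$
\cG f(\xi)=\widehat f(\xi)=\int_{H_n}f(x)\,\phi(x^{-1})\,dx\ .
$$
(In \cite{ADR2} the integral contains $\phi(x)$. This amounts to replacing
$f(x)$ by $f(x^{-1})$ and does not affect the statement below.) We write $\SK$
for the space of $K$--invariant Schwartz functions, and $\cS(\Sigma^V_K)$ for
the Fr\'echet quotient of $\cS(\R^s)$ by the functions vanishing on
$\Sigma^V_K$.

\begin{theorem}[Astengo, Di Blasio, Ricci]\label{main}
For all $K$ and $V$ as above, $\cG$ maps $\SK$ onto $\cS(\Sigma^V_K)$ and is an
isomorphism of Fr\'echet spaces.
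\end{theorem}

We keep the general plan of \cite{ADR1,ADR2}. One first inverts $\cG$ on
$\cS(\Sigma^V_K)$. Then, following Geller, one expands $\widehat f$ in powers
of the central frequency. Finally one extends the flat remainder with bump
functions. In \cite{ADR2} the first step requires a multivariate form of
Hulanicki's theorem on Rockland operators \cite{H}. The second requires
Schwartz versions of Mather's splitting theorem \cite{Ma} and of Whitney's
extension theorem. The third requires generators with integer eigenvalues,
obtained from a rationality theorem \cite{BR} which rests on the classification
of multiplicity free actions. A further argument passes from connected to
arbitrary groups $K$. All of this is replaced here by three observations.

The first is that polynomial approximation is enough to invert $\cG$. A
polynomial of degree $N$ in finitely many commuting test functions is supported
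in a ball of radius $O(N^2)$, and its $L^2$ operator norm is controlled by the
spectral theorem (see Theorem~\ref{calculus}). Playing a support bound against
an $L^2$ bound is an idea of Dixmier \cite{D}, and Alexopoulos \cite{A} used it
with polynomials on discrete groups. The reduction to bounded operators by a
change of spectral variables imitates \cite{H,M}, with a test function in place
of the resolvent or the heat kernel.

The second is that the eigenvalues need not be integers. It suffices that they
are separated by a negative power of their size. This holds because suitable
eigenvalues are normalized traces of matrices with integer spectrum, hence
fractions with small denominators (see Lemma~\ref{separation}). For a related
interpolation result, based on the Harish-Chandra isomorphism, see \cite{ADR3}.

The third is that, on invariant functions, commutativity forces Heisenberg
convolution to agree with Euclidean convolution up to \emph{second} order in
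the central frequency (see Lemma~\ref{jet}). We can therefore expand in powers
of the square of this frequency, which is invariant even when $K$ reverses the
center. No reduction to connected groups is then needed.

The expansion is summed by Borel's lemma. As noted in \cite{FRY,ADR3}, the
continuity of $\cG$ follows from the open mapping theorem. Apart from the basic
facts recalled in Section~\ref{prelim}, the only substantial result we quote is
G.~Schwarz's theorem on smooth invariants in Euclidean space \cite{S}, which is
also used in \cite{ADR2}.

Sections~\ref{prelim} and~\ref{embed} fix the notation and the generators.
Section~\ref{sep} contains the separation estimate, and Section~\ref{fc} the
inversion of $\cG$. In Section~\ref{div} we obtain the first term of the
expansion, and in Section~\ref{ext} we complete the proof.

\section{Preliminaries}\label{prelim}

\subsection{The Heisenberg group and the Bargmann representation}

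The product on $H_n=\R\times\C^n$ is
$$
(t,z)(t',z')=\bigl(t+t'+\tfrac12\IM z'\cdot\bar z,\ z+z'\bigr)\ .
$$
We set $T=\partial_t$, $\delta_r(t,z)=(r^2t,rz)$ and
$f^*(x)=\overline{f(x^{-1})}$. The topology of $\cS(H_n)=\cS(\R^{2n+1})$ is
given by the seminorms $\|(1+|x|)^kYf\|_2$, where $|x|$ is the Euclidean norm
and $Y$ is any left-invariant differential operator.

Every compact group of automorphisms is conjugate to one whose elements have
the form $(t,z)\mapsto(t,uz)$ or $(t,z)\mapsto(-t,u\bar z)$ with $u\in\Un$
(cf.~\cite[Theorem 1.22]{F}). Theorem~\ref{main} is invariant under
conjugation, so we assume that $K$ is such a group. The elements of the first
kind form a subgroup $K^+\subset\Un$ of index $1$ or $2$, which contains the
identity component $K_0$.

Let $\pi$ be the Bargmann representation of $H_n$ on Fock space, with
$\pi(t,0)=e^{it}$. It satisfies $\pi(kx)=\nu(k)\pi(x)\nu(k)^{-1}$ for
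$k\in\Un$, where $\nu(k)F=F\circ k^{-1}$. Moreover, $d\pi$ maps the
left-invariant differential operators onto the algebra $\cW$ of holomorphic
differential operators on $\C^n$ with polynomial coefficients.

\subsection{Spherical functions}

The bounded spherical functions are the bounded $K$--invariant joint
eigenfunctions $\phi$ of $\DK$ with $\phi(0)=1$. We use the following standard
facts. Facts (a) and (c) are collected, for arbitrary compact $K$, in
\cite[Sections 2.2 and 2.3]{FRY}.

\begin{enumerate}
\item[(a)] Bounded spherical functions are of positive type \cite{BJR90}, and
$\phi\mapsto\xi$ is a homeomorphism of the Gelfand spectrum onto the closed set
$\Sigma^V_K$ \cite{FR}. The transform $\cG$ is injective, $\widehat f$ is
continuous, $|\widehat f|\le\|f\|_1$, and for $f,g\in\SK$
$$
\widehat{f*g}=\widehat f\,\widehat g\ ,\qquad
\widehat{f^*}=\overline{\widehat f}\ ,\qquad
\widehat{V_jf}=\xi_j\widehat f\ .
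$$

\item[(b)] Under $\nu$, the holomorphic polynomials decompose without
multiplicities, both for $K^+$ \cite{C} and for $K_0$ \cite{BJLR}.

\item[(c)] Let $P_\alpha$ be the $K^+$--irreducible spaces of polynomials. Each
consists of homogeneous polynomials of some degree $|\alpha|$. Let $d_\alpha$
be the dimension of $P_\alpha$ and $\Pi_\alpha$ the orthogonal projection onto
it, and put
$$
\psi_\alpha(x)=d_\alpha^{-1}\tr\bigl(\Pi_\alpha\pi(x)\Pi_\alpha\bigr)\ ,\qquad
\phi_\alpha=\int_K\psi_\alpha\circ k\,dk\ .
$$
The bounded spherical functions with $-T^2\phi=\phi$ are the $\phi_\alpha$ and
their complex conjugates. If $K\ne K^+$, the $\phi_\alpha$ alone exhaust them.
\end{enumerate}

\section{Embeddings of the spectrum and generators}\label{embed}

As in \cite{ADR2}, we begin by observing that the generators are at our
disposal.

\begin{lemma}\label{change}
Regarded as a Fr\'echet space of functions on the Gelfand spectrum,
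$\cS(\Sigma^V_K)$ does not depend on $V$.
\end{lemma}

\begin{proof}
It is enough to compare $V$ with a larger system $(V,W)$. The set
$\Sigma^{(V,W)}_K$ is the graph over $\Sigma^V_K$ of a real polynomial map $Q$.
The map $(\xi,\eta)\mapsto(\xi,\eta-Q(\xi))$ and its inverse are polynomial, so
they act continuously on Schwartz functions. This map takes the graph onto
$\Sigma^V_K\times\{0\}$, and $\cS(\Sigma^V_K\times\{0\})=\cS(\Sigma^V_K)$.
\end{proof}

The Euclidean Fourier transform
$$
\cF f(\lambda,w)=\int f(t,z)\,e^{-i(\lambda t+\RE z\cdot\bar w)}\,dt\,dz
$$
commutes with $K$, which acts orthogonally. For a polynomial $p$ on the real
space $\R\times\C^n$, the symmetrization of $p$ is the operator
$f\mapsto f*\cF^{-1}p$. Symmetrization is a $K$--equivariant linear bijection
onto the left-invariant differential operators. It is multiplicative up to
terms of lower order, and it takes real polynomials to formally self-adjoint
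operators (cf.~\cite[Section 2.5]{FRY}).

Fix real nonconstant generators $\rho=(\rho_0,\dots,\rho_d)$ of the
$K$--invariant polynomials on $\R\times\C^n$, each homogeneous in $\lambda$ and
in $w$ separately, and include among them $\rho_0=\lambda^2$. Put
$$
u_j=\cF^{-1}\rho_j\ ,\qquad V_jf=f*u_j\ ,\qquad\text{so that}\quad V_0=-T^2\ .
$$
By induction on the order, $V_0,\dots,V_d$ generate $\DK$. From now on we use
these generators and write $\Sigma\subset\R^{d+1}$ for $\Sigma^V_K$. Note that
$\xi_0\ge0$ on $\Sigma$.

Define $a_j>0$ by $\rho_j\circ\delta_r=r^{a_j}\rho_j$, and set
$\delta_r\xi=(r^{a_0}\xi_0,\dots,r^{a_d}\xi_d)$; here $a_0=4$. If $\phi$ has
eigenvalues $\xi$, then $\phi\circ\delta_r$ has eigenvalues $\delta_r\xi$.
Hence $\Sigma$ is dilation invariant and
\begin{equation}\label{dil}
\widehat f\circ\delta_r=\cG\bigl(r^{-2n-2}f\circ\delta_{1/r}\bigr)\ .
\end{equation}
The eigenvalues of $\bar\phi$ are $\pm\xi_j$, the sign being the parity of
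$\rho_j$. Finally, the $K$--average of the character $e^{i\RE z\cdot\bar w}$ is
spherical with eigenvalues $\rho(0,w)$, so that
\begin{equation}\label{zero}
\widehat f\bigl(\rho(0,w)\bigr)=\cF f(0,w)\qquad\forall w\in\C^n .
\end{equation}

\section{Separation of the eigenvalues}\label{sep}

The part of $\Sigma$ where $\xi_0>0$ consists of the dilates of
$\Sigma_1=\{\zeta\in\Sigma:\zeta_0=1\}$. The following lemma is the only place
where representation theory enters.

\begin{lemma}\label{separation}
There are $c,M>0$ such that $|\zeta-\zeta'|\ge c\,(1+|\zeta|)^{-M}$ for all
distinct $\zeta,\zeta'\in\Sigma_1$.
\end{lemma}

\begin{proof}
Let $\zeta_\alpha\in\Sigma_1$ correspond to $\phi_\alpha$. We claim that for
each $A\in\cW$ there is a polynomial $q_A$ on $\R^{d+1}$ with
\begin{equation}\label{trace}
q_A(\zeta_\alpha)=d_\alpha^{-1}\tr(\Pi_\alpha A\,\Pi_\alpha)\qquad\forall\alpha .
\end{equation}
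If $A=d\pi(E)$, the right-hand side equals $E\psi_\alpha(0)$. Now
$\psi_\alpha\circ k=\psi_\alpha$ for $k\in K^+$, while $1-iT$ doubles
$\psi_\alpha$ and annihilates $\psi_\alpha\circ k$ for $k\notin K^+$. Therefore
$E\psi_\alpha(0)=E'\phi_\alpha(0)$, with $E'=\frac12[K:K^+]\,E\,(1-iT)$. Since
$\phi_\alpha$ is invariant, we may replace $E'$ by its $K$--average. This lies
in $\DK$, so it is a polynomial in the $V_j$, and the claim follows.

If $A$ is the Euler operator, \eqref{trace} shows that $|\alpha|$ is a
polynomial in $\zeta_\alpha$. Thus
\begin{equation}\label{dim}
d_\alpha\le(1+|\alpha|)^n\le C(1+|\zeta_\alpha|)^{M'}\ .
\end{equation}

Let $\cQ$ be the family of the $q_A$ with $A=(-i\,d\nu(X))^j$, where $j\ge0$
and $X$ is an element of the Lie algebra of $K$ with $\exp(2\pi X)=1$. The
operator $-i\,d\nu(X)$ preserves $P_\alpha$ and has integer eigenvalues. Hence
\begin{equation}\label{integer}
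q(\zeta_\alpha)\in d_\alpha^{-1}\mathbb Z\qquad\forall q\in\cQ\ .
\end{equation}

Suppose that $q(\zeta_\alpha)=q(\zeta_\beta)$ for all $q\in\cQ$. Summing the
exponential series, we see that the normalized characters of $P_\alpha$ and
$P_\beta$ agree on every circle subgroup of $K_0$. The union of these subgroups
is dense in each torus, hence in $K_0$. So the two normalized characters agree
on $K_0$. Then $P_\alpha$ and $P_\beta$ have a $K_0$--type in common, and
$\alpha=\beta$ by (b).

By Hilbert's basis theorem, finitely many of the polynomials $q(\xi)-q(\xi')$,
$q\in\cQ$, generate the same ideal of $\C[\xi,\xi']$ as all of them. So a
finite subset of $\cQ$ already separates the $\zeta_\alpha$. If
$0<|\zeta_\alpha-\zeta_\beta|\le1$, then \eqref{integer} gives, for some $q$ in
this subset,
$$
\frac1{d_\alpha d_\beta}\le|q(\zeta_\alpha)-q(\zeta_\beta)|
\le C(1+|\zeta_\alpha|)^{\deg q}\,|\zeta_\alpha-\zeta_\beta|\ .
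$$
Together with \eqref{dim}, this proves the estimate for the points
$\zeta_\alpha$.

By (c), there are other points in $\Sigma_1$ only if $K=K^+$. They correspond
to the $\bar\phi_\alpha$, so they are the images of the $\zeta_\alpha$ under a
linear isometry and satisfy the same estimate. In this case $-iT\in\DK$
provides a polynomial equal to $1$ on the first family and to $-1$ on the
second. The mean value theorem, applied as above, separates the two families.
\end{proof}

\section{Functional calculus}\label{fc}

We shall pass twice from test functions to Schwartz functions, and both times
we use the next lemma. In it, $\R^e$ carries dilations
$\delta_rx=(r^{b_1}x_1,\dots,r^{b_e}x_e)$ with $b_i>0$.

\begin{lemma}\label{dyadic}
Let $\Omega\subset\R^e$ be dilation invariant. Let $\cB$ be a dilation
invariant Fr\'echet space of functions on $\Omega$, and let $L$ be a linear
map, commuting with dilations, from $\cS(\R^e)$ to functions on $\Omega$.
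Assume that
\begin{enumerate}
\item for each $x\in\Omega$, the functionals $b\mapsto b(x)$ on $\cB$ and
$g\mapsto Lg(x)$ on $\cS(\R^e)$ are continuous;
\item for each continuous seminorm $\|\cdot\|$ on $\cB$ there are another one,
$\|\cdot\|'$, and an exponent $M$ with $\|b\circ\delta_{1/r}\|\le r^M\|b\|'$
for $r\ge1$;
\item $L$ maps $C^\infty_c(\R^e)$ into $\cB$.
\end{enumerate}
Then $L$ maps $\cS(\R^e)$ continuously into $\cB$.
\end{lemma}

\begin{proof}
Take $\chi\in C_c^\infty(\R^e)$ equal to $1$ near $0$. For $g\in\cS(\R^e)$ put
$g_0=\chi g$ and $g_j=(\chi-\chi\circ\delta_2)\,(g\circ\delta_{2^j})$ for
$j\ge1$. Then $g=\sum_jg_j\circ\delta_{2^{-j}}$ in $\cS(\R^e)$. The $g_j$ are
supported in a fixed compact set, and each of their $C^k$ norms is $O(2^{-jN})$
for every $N$. By (1), (3) and the closed graph theorem, $L$ is continuous from
the smooth functions supported in that set into $\cB$. By (2), the series
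$\sum_j(Lg_j)\circ\delta_{2^{-j}}$ converges in $\cB$, and by (1) its sum is
$Lg$. The closed graph theorem again gives continuity.
\end{proof}

\begin{theorem}\label{calculus}
For every $m\in\cS(\R^{d+1})$ there is a unique $\cK m\in\SK$ whose Gelfand
transform is $m_{|\Sigma}$. The linear map $\cK$ is continuous.
\end{theorem}

\begin{proof}
We apply Lemma~\ref{dyadic} with $L$ the restriction to $\Sigma$ and
$\cB=\cG(\SK)$, endowed with the topology of $\SK$. Conditions (1) and (2)
follow from (a) and \eqref{dil}. So we may assume that $m$ has compact support.

Take a $K$--invariant $h=h^*\in C_c^\infty(H_n)$ with integral $1$. Then
$\widehat h$ is real and continuous, and $\widehat h(0)=1$. After a dilation as
in \eqref{dil}, we may suppose that $\widehat h\ge1/2$ on $\Sigma\cap\supp m$.
Let $\theta\in C^\infty(\R)$ vanish for $y\le1/4$ and equal $1/y$ for
$y\ge1/2$. The function $G(y,\eta)=\theta(y)\,m(\eta/y)$ is smooth on
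$\R\times\R^{d+1}$, and
\begin{equation}\label{subst}
G\bigl(\widehat h(\xi),\widehat h(\xi)\xi\bigr)\,\widehat h(\xi)=m(\xi)
\qquad\forall\xi\in\Sigma\ .
\end{equation}

The test functions $h,V_0h,\dots,V_dh$ have the real transforms
$\widehat h,\xi_0\widehat h,\dots,\xi_d\widehat h$. So they act on $L^2(H_n)$,
by left convolution, as commuting bounded self-adjoint operators. Let $B$ be
the largest of their $L^1$ norms, and let $I=[-B,B]^{d+2}$. Expanding the
smooth periodic function $G(B\cos s_1,\dots,B\cos s_{d+2})$ in a cosine series,
we obtain the Chebyshev expansion
$$
G=\sum_{N\ge0}p_N\ \text{ on }I\ ,\qquad\deg p_N\le N\ ,\qquad
\sup_I|p_N|=O(N^{-k})\quad\forall k\ .
$$

Put $f_N=p_N(h,V_0h,\dots,V_dh)*h$, where the polynomial is evaluated with
respect to convolution. On the support of $f_N$, every point is a product of at
most $N+1$ elements of $\supp h$, so that $1+|x|\le C(1+N)^2$. If $Y$ is
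left-invariant, then $Yf_N=p_N(h,V_0h,\dots,V_dh)*Yh$. By the spectral theorem,
$$
\|(1+|x|)^kYf_N\|_2\le C^k(1+N)^{2k}\,\sup_I|p_N|\ \|Yh\|_2\ .
$$
Hence $\sum_Nf_N$ converges in $\SK$. The transform of the sum is the left-hand
side of \eqref{subst}.
\end{proof}

Since $\cG$ is injective, we have
\begin{equation}\label{hom}
\cK(mm')=\cK m*\cK m'\ ,\qquad \cK(\xi_jm)=V_j\cK m=\cK m*u_j\ .
\end{equation}

\section{Invariant Schwartz functions modulo $T^2$}\label{div}

We recall Schwarz's theorem.

\begin{theorem}[\cite{S}]\label{schwarz}
Let a compact Lie group act orthogonally on a Euclidean space, and let
$\rho=(\rho_0,\dots,\rho_d)$ generate the invariant polynomials. Then every
invariant $C^\infty$ function has the form $m\circ\rho$ with
$m\in C^\infty(\R^{d+1})$.
\end{theorem}

\begin{corollary}\label{schwartz}
Every $K$--invariant Schwartz function on $\R\times\C^n$ has the form
$m\circ\rho$ with $m\in\cS(\R^{d+1})$.
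\end{corollary}

\begin{proof}
Apply Lemma~\ref{dyadic} on $\Omega=\R\times\C^n$, with $L$ the average over
$K$ and $\cB=\{m\circ\rho:m\in\cS(\R^{d+1})\}$, endowed with the quotient
topology. Condition (1) is clear, and (2) holds because $\rho$ commutes with
dilations. If $g$ is an invariant test function, then $g=m\circ\rho$ by
Theorem~\ref{schwarz}. We can multiply $m$ by a test function equal to $1$ on
$\rho(\supp g)$, and this gives (3).
\end{proof}

We now compare $\cK m$ with its Euclidean counterpart.

\begin{lemma}\label{jet}
If $m\in\cS(\R^{d+1})$, then $\cF(\cK m)-m\circ\rho$ and its derivative in
$\lambda$ vanish for $\lambda=0$.
\end{lemma}

\begin{proof}
Fix $w$ and put $\zeta=\rho(0,w)$. By \eqref{zero}, $\cF(\cK m)(0,w)=m(\zeta)$.
It remains to compute $\tau(m)=\partial_\lambda\cF(\cK m)(0,w)$.

Let $f\in\SK$, and let $g$ be either in $\SK$ or one of the distributions
$u_j$. Then $f*g=g*f$; for $g=u_j$ this follows by approximating $u_j$ with
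invariant test functions. Averaging the expressions for $\cF(f*g)$ and
$\cF(g*f)$, we find that $\cF(f*g)(\lambda,w)$ equals
$$
\iint f(t,z)\,g(t',z')\,e^{-i\lambda(t+t')-i\RE(z+z')\cdot\bar w}\,
\cos\Bigl(\frac\lambda2\IM z'\cdot\bar z\Bigr)\,dt\,dz\,dt'\,dz'\ .
$$
The cosine has value $1$ and $\lambda$-derivative $0$ at $\lambda=0$. So
$\cF(f*g)$ and $\cF f\,\cF g$ have the same $\lambda$-derivative there, and
\eqref{hom} gives
\begin{align*}
\tau(mm')&=m(\zeta)\,\tau(m')+m'(\zeta)\,\tau(m)\ ,\\
\tau(\xi_jm)&=\zeta_j\,\tau(m)+m(\zeta)\,\partial_\lambda\rho_j(0,w)\ .
\end{align*}
The first identity says that $\tau$ is a derivation at $\zeta$, so that
$\tau(m)=\sum_jc_j\,\partial_jm(\zeta)$ for some constants $c_j$. The second
shows that $c_j=\partial_\lambda\rho_j(0,w)$. By the chain rule,
$\tau(m)=\partial_\lambda(m\circ\rho)(0,w)$.
\end{proof}

By Taylor's formula, a Schwartz function whose derivatives of order less than
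$N$ vanish on a coordinate hyperplane is divisible, in the Schwartz space, by
the $N$-th power of that coordinate. We use this now and in the final proof.

\begin{proposition}\label{division}
Every $f\in\SK$ can be written as $f=\cK m+V_0\,g$, with $m\in\cS(\R^{d+1})$
and $g\in\SK$.
\end{proposition}

\begin{proof}
By Corollary~\ref{schwartz}, $\cF f=m\circ\rho$ with $m\in\cS(\R^{d+1})$. By
Lemma~\ref{jet}, $\cF(f-\cK m)=\lambda^2\cF g=\cF(V_0g)$ for a Schwartz
function $g$. Since $\lambda^2$ is $K$--invariant, so is $g$.
\end{proof}

\section{Extension of the Gelfand transform}\label{ext}

We first extend the transforms which are flat at $\xi_0=0$. The formula is that
of \cite{ADR1,ADR2}, except that the bumps have variable width.

\begin{proposition}\label{flat}
Suppose that $f\in V_0^N\SK$ for every $N$. Then $\widehat f$ is the
restriction to $\Sigma$ of a function in $\cS(\R^{d+1})$.
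\end{proposition}

\begin{proof}
For $\xi_0>0$ put $\omega(\xi)=1+|\xi|+1/\xi_0$, and note that
$\xi_0\,\omega(\xi)\le(1+|\xi|)^2$. By (a), the transform of a function in
$\SK$ is rapidly decreasing. Writing $f=V_0^Ng$ with $g\in\SK$, we see that
$\omega^N|\widehat f|\le(1+|\xi|)^{2N}|\widehat g|$ is bounded, for each $N$.

Let $\Theta g$ be the derivative at $r=1$ of $r^{-2n-2}g\circ\delta_{1/r}$. The
operator $\Theta$ preserves $\SK$, and \eqref{dil} gives
$$
r\partial_r\bigl[\widehat g(\delta_r\xi)\bigr]=\widehat{\Theta g}(\delta_r\xi)\ ,
\qquad \Theta V_0^N=V_0^N(\Theta+4N)\ .
$$
So each $\Theta^kf$ satisfies the same hypothesis as $f$, and hence the same
bounds. For $\zeta\in\Sigma_1$ and $r>0$ we have $(\delta_r\zeta)_0=r^4$.
Therefore $R=r+1/r+|\zeta|$ is bounded by a fixed power of
$\omega(\delta_r\zeta)$, up to a constant, and
\begin{equation}\label{decay}
\bigl|(r\partial_r)^k\bigl[\widehat f(\delta_r\zeta)\bigr]\bigr|
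\le C_{k,N}\,R^{-N}\qquad\forall k,N\ .
\end{equation}

Take $c\le1$ and $M$ as in Lemma~\ref{separation}, and put
$\eps_\zeta=\frac c3(1+|\zeta|)^{-M}$. The closed balls with centers
$\zeta\in\Sigma_1$ and radii $\eps_\zeta$ are pairwise disjoint and form a
locally finite family. Let $\chi\in C_c^\infty(\R^{d+1})$ be supported in the
unit ball, with $\chi(0)=1$. Define $m(\xi)=0$ for $\xi_0\le0$, and
$$
m(\xi)=\sum_{\zeta\in\Sigma_1}\widehat f(\delta_r\zeta)\,
\chi\Bigl(\frac{\delta_{1/r}\xi-\zeta}{\eps_\zeta}\Bigr)\ ,\qquad r=\xi_0^{1/4}\ ,
$$
for $\xi_0>0$. The terms have disjoint supports in this half-space. If
$\xi\in\Sigma$ and $\xi_0>0$, then $\delta_{1/r}\xi\in\Sigma_1$, so that
$m(\xi)=\widehat f(\xi)$. If $\xi\in\Sigma$ and $\xi_0=0$, both functions
vanish.

On the support of the term with index $\zeta$ we have
$|\delta_{1/r}\xi|\le|\zeta|+1$. There $\omega(\xi)$, $1/\eps_\zeta$, and each
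$\xi$-derivative of $\log r$ and of $\delta_{1/r}\xi$ are bounded by a constant
times a power of $R$, uniformly in $\zeta$. The chain rule and \eqref{decay}
give
$$
|\partial^\beta m(\xi)|\le C_{\beta,N}\,\omega(\xi)^{-N}\qquad(\xi_0>0)
$$
for all $\beta$ and $N$. Thus $m$ is smooth across $\xi_0=0$ and belongs to
$\cS(\R^{d+1})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{change}, we may use the generators $V_0,\dots,V_d$. Let
$f\in\SK$. Iterating Proposition~\ref{division} and using \eqref{hom}, we find
$m_j\in\cS(\R^{d+1})$ and $f_N\in\SK$ such that, for every $N$,
$$
f=\cK\Bigl(\sum_{j<N}\xi_0^j\,m_j\Bigr)+V_0^Nf_N\ .
$$

We sum this expansion by Borel's method. Let $\chi\in C_c^\infty(\R)$ equal $1$
near $0$. The derivatives of order less than $j$ of $\xi_0^j\chi(\xi_0/\eps)$
tend to $0$ uniformly as $\eps\to0$. So, if $\eps_j\to0$ fast enough, the
series
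$$
m=\sum_{j\ge0}\xi_0^j\,\chi(\xi_0/\eps_j)\,m_j
$$
converges in $\cS(\R^{d+1})$. The derivatives of order less than $N$ of
$m-\sum_{j<N}\xi_0^jm_j$ vanish for $\xi_0=0$. This function is therefore
$\xi_0^Nm_N'$ with $m'_N\in\cS(\R^{d+1})$, and
$$
f-\cK m=V_0^N\bigl(f_N-\cK m_N'\bigr)\qquad\forall N\ .
$$
By Proposition~\ref{flat}, $f-\cK m=\cK m''$ for some $m''\in\cS(\R^{d+1})$.

Thus the continuous map $\cK:\cS(\R^{d+1})\to\SK$ is onto. Its kernel consists
of the functions which vanish on $\Sigma$. By the open mapping theorem, $\cK$
induces a topological isomorphism of $\cS(\Sigma)$ onto $\SK$, and the inverse
of this isomorphism is $\cG$.
\end{proof}

\end{document}
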